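\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Mutations for abelian quotient singularities]{On mutations of non-commutative crepant resolutions of abelian quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

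\begin{abstract}
We study the problem of whether the non-commutative crepant resolutions of a three-dimensional Gorenstein singularity are connected by Iyama--Wemyss mutations. For every finite abelian subgroup $G$ of $\SL_3(\C)$, we show that each such resolution of $\C^3/G$ whose indecomposable summands have rank at most four is obtained from the skew group algebra by mutations. In arbitrary rank, we encode indecomposable modifying modules by cyclic sequences of integers and reduce the problem to the modules whose sequence has one particular shape. We do not settle this remaining case.
\end{abstract}

\maketitle

\section{Introduction}

Non-commutative crepant resolutions (NCCRs) were introduced by Van den Bergh \cite{VdB}. Iyama--Reiten \cite{IR} and Iyama--Wemyss \cite{IW} showed how to mutate them, an operation which plays the role of a flop. By analogy with Kawamata's theorem on flops \cite{Kaw}, one asks whether all NCCRs of a given three-dimensional complete Gorenstein singularity are connected by mutations at indecomposable summands. We refer to \cite{NV} and to section~1.2 of \cite{HH} for discussions of this problem.

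The answer is positive for terminal singularities \cite{Wem} \cite{IWT}. It is also positive for anticanonical cones over del Pezzo surfaces, by work of Nordskova--Van den Bergh \cite{NV} and independent work of Bousseau described there. This includes the quotient singularity $\frac13(1,1,1)$. For toric singularities, Bocklandt \cite{Boc}, Nakajima \cite{Nak} and Tomonaga \cite{Tom} have connected the NCCRs given by sums of modules of rank one, when the polygon is reflexive or the class group has rank one.

In this article, we consider summands of higher rank. Let $G$ be any finite abelian subgroup of $\SL_3(\C)$. Put $S=\C[[x_1,x_2,x_3]]$ and $R=S^G$. The singularity need not be isolated. The $R$-module $S$ gives an NCCR, namely the skew group algebra. We call a module \emph{reachable} if it belongs to $\add T$ for some $T$ obtained from $S$ by mutations at indecomposable summands.

\begin{theorem}\label{main}
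Every modifying $R$-module whose indecomposable summands have rank at most $4$ is reachable. In particular, any two NCCRs of $R$ given by such modules are connected by mutations.
\end{theorem}

There is no restriction on the group, but the bound on the rank means that the theorem falls short of the full connectedness statement. The bound is used only in the last step of the proof. The following results hold in every rank.
\begin{itemize}
\item[1)] An indecomposable modifying module of rank $r$ has a normal form governed by a function $f:\Z/3r\to\Z$ (Proposition~\ref{frame}).
\item[2)] For $r\geq 2$, the function $f$ singles out six places where the module can be altered without creating self-extensions. Each non-trivial alteration decreases a non-negative integer (Propositions~\ref{ext} and~\ref{decrease}).
\item[3)] A smallest unreachable module would have to be \emph{pinched}, which is an explicit condition on $f$ (Theorem~\ref{reduction}).
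\end{itemize}
We then check that there are no pinched modules of rank at most $4$.

Our tools are the index of a rigid object, cf.~\cite{DK}, Klyachko's description of equivariant sheaves \cite{Kly}, and the classification of representations of bunches of chains \cite{NR} \cite{Bon}. Restricting a rigid object to an anticanonical divisor is an idea from the theory of exceptional bundles, cf.~\cite{KO}. Bunches of chains were applied to cycles of curves and of surfaces in \cite{DG} and \cite{BD}. The exact sequences which we construct are analogues of the short Pl\"ucker relations as categorified in \cite{JKS}, and our way of counting sign changes goes back to Sturm.

\section{Recollections}

\subsection{Modifying modules}
We assume that $G$ is diagonal. Since $G$ contains no reflections, taking invariants identifies the $G$-equivariant reflexive $S$-modules with the reflexive $R$-modules. We identify both with the $G$-equivariant vector bundles on the punctured spectrum $\mathcal U$ of $S$. A \emph{conflation} is a short exact sequence of such bundles. The corresponding extension spaces
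\[
\E(X,Y)=H^1(\mathcal U,\mathcal Hom(X,Y))^G
\]
are finite-dimensional. Since $G\subset\SL_3(\C)$, local duality gives a bifunctorial perfect pairing
\begin{equation}\label{duality}
\langle\ ,\ \rangle:\E(X,Y)\times\E(Y,X)\to\C.
\end{equation}

A reflexive module $X$ is \emph{modifying} if $\End_R(X)$ is Cohen--Macaulay. Equivalently, we have $\E(X,X)=0$. It is \emph{maximal modifying} if moreover $X\oplus Y$ is modifying only for $Y\in\add X$. We use the following facts from sections~4--6 of \cite{IW} and section~5 of \cite{IR}. Put $n=|G|$.
\begin{itemize}
\item[a)] The maximal modifying modules are exactly the modules giving NCCRs. Each modifying module is a summand of one of them.
\item[b)] A modifying module has at most $n$ non-isomorphic indecomposable summands, with equality if and only if it is maximal.
\item[c)] Two basic maximal modifying modules with exactly $n-1$ common indecomposable summands are related by a mutation at the remaining summand.
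\end{itemize}
In the situation of c), we call the two modules \emph{adjacent}.

If $T$ is basic and maximal modifying, then $\End_R(T)$ has finite global dimension. The \emph{index} $\ind_T X$ is the class of $\Hom_R(T,X)$ in $K_0(\add T)=\Z^n$. It is additive on each conflation $0\to X\to Y\to Z\to0$ with $\E(T,X)=0$.

\subsection{Triples of filtrations}\label{triples}
A \emph{triple} is a finite-dimensional vector space $V$ with three finite decreasing $\Z$-filtrations $F_i$, $i\in\Z/3$. By \cite{Kly} \cite{Per}, triples are equivalent to $\Z^3$-graded reflexive modules over $\C[x_1,x_2,x_3]$. By completion, a triple gives a $G$-equivariant reflexive $S$-module of rank $\dim V$, which we denote by the same letter. The triples of rank one give the $n$ indecomposable summands of the $R$-module $S$. We will often use that any two filtrations are split by a common basis.

Let $M$ be the kernel of the surjection from $\Z^3$ onto the character group $\widehat G$. It contains $\delta=(1,1,1)$. For triples $X=(V,F)$ and $X'=(V',F')$, the space $H=\Hom_\C(V,V')$ is again a triple: $F_i^aH$ consists of the maps raising the $i$-th filtration by at least $a$. For $m\in\Z^3$, consider the \v Cech complex
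\begin{equation}\label{cech}
C_m:\qquad\bigoplus_i F_i^{m_i}H\cap F_{i+1}^{m_{i+1}}H\longrightarrow\bigoplus_iF_i^{m_i}H\longrightarrow H.
\end{equation}
We write $\Hom_m(X,X')$ and $\E_m(X,X')$ for its cohomology in degrees $0$ and~$1$. Only finitely many of the $\E_m(X,X')$ are non-zero, and
\[
\E(X,X')=\bigoplus_{m\in M}\E_m(X,X').
\]
The element $t=x_1x_2x_3$ acts through the inclusions $C_{m+\delta}\subset C_m$. Shifting all three filtrations by the same integer does not change the $R$-module.

The following lemma is a multigraded variant of the gradability of rigid modules proved in \cite{KMV}.

\begin{lemma}\label{gradable}
Every modifying module comes from a triple.
\end{lemma}

\begin{proof}
View $X$ as an equivariant $S$-module. Locally on $\mathcal U$, the derivation $x_i\partial/\partial x_i$ lifts to $X$. The obstruction to a global $G$-invariant lift $\nabla_i$ lies in $\E(X,X)=0$. Each $\nabla_i$ acts on the finite-dimensional spaces $X/\mathfrak m^NX$.

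Decompose $X$, as a topological product, by the characters of $G$ and the generalized eigenvalues of $\nabla_1$. The diagonal part of $\nabla_2$ for this decomposition is still a lift of $x_2\partial/\partial x_2$. Use its generalized eigenspaces to refine the decomposition, and then do the same with $\nabla_3$. We obtain a decomposition indexed by $\C^3\times\widehat G$ in which each $x_i$ is homogeneous of its natural degree. Thus $X$ is the completion of a finitely generated graded module, which is reflexive by faithful flatness. Its degrees lie in finitely many cosets of $\Z^3$. Since $\Z^3\to\widehat G$ is onto, each coset can be identified with $\Z^3$ compatibly with the action of~$G$.
\end{proof}

\section{Two criteria for reachability}

The first criterion says that Bongartz completion is compatible with mutation. For related results on finite-dimensional algebras, see \cite{CWZ}.

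\begin{lemma}\label{projection}
Let $U$ and $Z$ be reachable modules and
\begin{equation}\label{universal}
0\to Z\to B\to U'\to0
\end{equation}
a conflation with $U'\in\add U$ such that $\Hom(U,U')\to\E(U,Z)$ is onto. Then $U\oplus B$ is reachable. In particular, a modifying module is reachable if its indecomposable summands are.
\end{lemma}

\begin{proof}
A conflation \eqref{universal} with these properties exists for each modifying module $Z$. The long exact sequence gives $\E(U,B)=0$, and so $\E(B,U)=0$ by \eqref{duality}. The maps
\[
\E(U',Z)\to\E(B,Z)\to\E(B,B)
\]
are therefore onto. Their composition factors through $\E(U',B)=0$. Hence $U\oplus B$ is modifying. Given two such conflations, their pushout along $Z$ yields $B_1\oplus U_2'\cong B_2\oplus U_1'$. Thus the basic module $\pi(Z)$ with $\add\pi(Z)=\add(U\oplus B)$ depends only on $Z$. If $Z'\in\add Z$, then $\pi(Z')$ is a summand of $\pi(Z)$.

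Let $T$ be basic maximal modifying and $Z$ a summand of $T$ with $j$ indecomposable summands. For each of these summands, the index is additive on \eqref{universal}. So their classes lie in the span of the indices of the indecomposable summands of $\pi(Z)$, and $\pi(Z)$ has at least $j$ such summands. For $j=n$, this shows that $\pi(T)$ is maximal modifying. For $j=n-1$, it shows that $\pi$ takes adjacent modules to adjacent or isomorphic ones.

Now choose reachable basic maximal modifying modules $T_U$ and $T_Z$ with $U\in\add T_U$ and $Z\in\add T_Z$. We have $\pi(T_U)=T_U$. Applying $\pi$ to a sequence of mutations from $T_U$ to $T_Z$, we see that $\pi(T_Z)$ is reachable, and hence so is $U\oplus B$. The last assertion follows from the case $U'=0$.
\end{proof}

The second criterion is a version of the characterization of exchange pairs in \cite{BMRRT}.

\begin{lemma}\label{exchange}
Let $X$ be modifying and let
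\[
\xi:\ 0\to Z\to B\to X\to0,\qquad \xi':\ 0\to X\to B'\to Z\to0
\]
be conflations. If $Z\oplus B\oplus B'$ is reachable and $\dim\E(X,Z)\leq1$, then $X$ is reachable.
\end{lemma}

\begin{proof}
Choose a reachable basic maximal modifying module $T$ such that $Z\oplus B\oplus B'\in\add T$. Let $T_j$ be an indecomposable summand with $\E(X,T_j)\neq0$. Each class in $\E(X,T_j)$ has the form $\alpha_*\xi$ with $\alpha:Z\to T_j$. Each class in $\E(T_j,X)$ has the form $\beta^*\xi'$ with $\beta:T_j\to Z$. By \eqref{duality}, we can choose them so that
\[
0\neq\langle\alpha_*\xi,\beta^*\xi'\rangle=\langle(\beta\alpha)_*\xi,\xi'\rangle.
\]
So $\E(X,Z)$ is a line, equal to $\E(X,Z_0)$ for a unique indecomposable summand $Z_0$ of $Z$. The component $Z_0\to Z_0$ of $\beta\alpha$ acts non-trivially on this line and is therefore invertible. Hence $T_j\cong Z_0$.

Thus the sum of $X$ and of all but at most one summand of $T$ is modifying. A maximal modifying module containing it has a basic part which is isomorphic or adjacent to $T$.
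\end{proof}

\section{Cyclic frames}

\subsection{Restriction to the boundary}
The \emph{boundary} $\partial X$ of a triple $X=(V,F)$ consists of the three graded spaces $\gr_iV$, each with the filtrations induced by $F_{i-1}$ and $F_{i+1}$, together with the identifications
\[
\gr_{i+1}\gr_iV=\gr_i\gr_{i+1}V.
\]
It describes the restriction of the bundle $X$ to the divisor $t=0$. A \emph{morphism of degree $m$} from $\partial X$ to $\partial X'$ is a family of graded maps $\gr_iV\to\gr_iV'$ of degrees $m_i$ which raise $F_{i\pm1}$ by at least $m_{i\pm1}$ and induce the same maps on the doubly graded spaces. Put
\[
h_m(X,X')=\sum_{j\in\Z}\dim\Hom_{m+j\delta}(\partial X,\partial X').
\]

\begin{lemma}\label{boundary}
There is an exact sequence
\begin{multline*}
0\to\Hom_{m+\delta}(X,X')\to\Hom_m(X,X')\to\Hom_m(\partial X,\partial X')\\
\to\E_{m+\delta}(X,X')\xrightarrow{\,t\,}\E_m(X,X').
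\end{multline*}
If $X$ and $X'$ have ranks $r$ and $r'$, the kernel of $t$ on $\bigoplus_j\E_{m+j\delta}(X,X')$ has dimension $h_m(X,X')-rr'$.
\end{lemma}

\begin{proof}
The complex $C_m/C_{m+\delta}$ has two terms, the second being $\bigoplus_i\gr_i^{m_i}H$. Split $F_i$ and $F_{i+1}$ simultaneously. One sees that the $i$-th summand of the first term is the space of pairs in
\[
F_{i+1}^{m_{i+1}}\gr_i^{m_i}H\ \times\ F_i^{m_i}\gr_{i+1}^{m_{i+1}}H
\]
with the same image in the doubly graded space. So $H^0(C_m/C_{m+\delta})$ equals $\Hom_m(\partial X,\partial X')$, and the sequence is the long exact cohomology sequence. For the last assertion, note that the spaces $\Hom_{m+j\delta}(X,X')$ form a finite filtration of $H$.
\end{proof}

\subsection{The normal form}
We regard $\Z/3r$ as a polygon whose \emph{edge} $x$ joins the \emph{vertices} $x$ and $x+1$. The \emph{class} of a vertex or edge is its residue modulo $3$. The symbol $\equiv$ denotes congruence modulo $3$.

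\begin{definition}
A \emph{cyclic frame} of a triple $(V,F)$ of rank $r$ consists of a function $f:\Z/3r\to\Z$ and of vectors $b_x\in V$, $x\in\Z/3r$, with the following properties.
\begin{itemize}
\item[1)] For each $i$, the $b_x$ with $x\equiv i$ form a basis which splits $F_i$ and $F_{i+1}$, where $b_x$ has the degrees $f(x)$ and $f(x+1)$ respectively.
\item[2)] There are scalars $\lambda_x\neq0$ and $c_{xy}$ such that
\begin{equation}\label{transition}
b_x=\lambda_xb_{x-1}+\sum_{y\equiv x,\ f(y)>f(x)}c_{xy}\,b_{y-1}.
\end{equation}
\end{itemize}
The function $f$ is \emph{primitive} if it has no period $3k$ with $0<k<r$.
\end{definition}

For a non-constant function $g$ on the polygon, let $\nu(g)$ be the number of its local minima, where a maximal interval on which $g$ is constant counts as a single point. Thus $2\nu(g)$ is the number of cyclic sign changes of $g(x+1)-g(x)$, zeros being ignored. For a constant function, put $\nu(g)=1$.

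\begin{lemma}\label{count}
Let $X'$ and $X''$ be triples on the same space with cyclic frames $(f',b)$ and $(f'',b)$ having the same vectors. Then
\[
h_m(X',X'')=\sum_{k\in\Z/r}\nu(g_k),\quad\text{where}\quad g_k(x)=f''(x+3k)-f'(x)-m_x
\]
and the subscript of $m_x$ is read modulo $3$.
\end{lemma}

\begin{proof}
By \eqref{transition}, the vectors $b_{x-1}$ and $b_x$ span the same line in the graded space at the vertex $x$. These lines split both induced filtrations. Write a morphism of degree $m$ as a family of matrices with respect to them. The entry from $x$ to $x+3k$ can be non-zero only if $g_k(x)=0$ and $g_k(x\pm1)\geq0$. The only other condition is that the entries at $x$ and $x+1$ correspond to each other whenever $g_k(x)=g_k(x+1)=0$.

So there is one parameter for each interval of zeros of $g_k$ flanked by positive values. There is also one for each $k$ with $g_k=0$, because both frames have the monodromy $\prod_x\lambda_x$. Now sum over $m+\Z\delta$.
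\end{proof}

\begin{proposition}\label{frame}
An indecomposable modifying triple has a cyclic frame with primitive $f$.
\end{proposition}

\begin{proof}
Since $\E_\delta(X,X)=0$, Lemma~\ref{boundary} shows that $\End_0(\partial X)$ is a quotient of the local algebra $\End_0(X)$. So $\partial X$ is indecomposable.

For each $i$ and $a$, choose a basis of $\gr_i^aV$ splitting $F_{i-1}$ and another one splitting $F_{i+1}$, so that the induced bases of the doubly graded spaces match. Then $\partial X$ is given by the invertible transition matrices between these bases. Their rows and their columns are divided into linearly ordered stripes, and each column stripe is paired with exactly one row stripe. This is a representation of a bunch of chains. Its indecomposable representations are strings and bands, and those with invertible matrices are the bands, see \cite{NR} \cite{Bon} or the accounts in \cite{DG} \cite{BD}.

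Explicitly, we have $r=r_0\ell$, and there are a primitive function $f$ on $\Z/3r_0$ and decompositions $\gr_iV=\bigoplus_{x\equiv i}V_x$ with $\dim V_x=\ell$. The space $V_x$ lies in degree $f(x)$. The decomposition splits $F_{i\pm1}$, with $V_x$ in degree $f(x\pm1)$. The spaces $V_x$ and $V_{x+1}$ have the same image in the doubly graded space, and the resulting monodromy is a single Jordan block.

We count endomorphisms as in Lemma~\ref{count}, with $m=0$. For $k\neq0$, the function $g_k(x)=f(x+3k)-f(x)$ is non-zero with sum zero, so it is not constant. Each of its local minima contributes $\ell^2$. The function $g_0=0$ contributes the dimension $\ell$ of the centralizer of the Jordan block. By Lemma~\ref{boundary},
\[
\ell+\ell^2\sum_{k\neq0}\nu(g_k)=\ell^2r_0^2.
\]
Hence $\ell=1$. For $x\equiv i$, choose $b_x\in F_i^{f(x)}\cap F_{i+1}^{f(x+1)}$ whose images span $V_x$ and $V_{x+1}$. This is possible by the description of pairs used in the proof of Lemma~\ref{boundary}. These vectors form a cyclic frame.
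\end{proof}

\section{Elementary modifications}\label{modifications}

In this section, $X$ is an indecomposable modifying triple of rank $r\geq2$ and $(f,b)$ is a cyclic frame of $X$ with primitive $f$.

\subsection{Changing the degrees}
A function $f':\Z/3r\to\Z$ is \emph{admissible} if
\[
x\equiv y\ \text{ and }\ f(y)>f(x)\quad\Longrightarrow\quad f'(y)\geq f'(x).
\]
In this case, \eqref{transition} shows that the $b_x$ and the $b_{x-1}$ with $x\equiv i$ and $f'(x)\geq a$ span the same subspace. These subspaces define a triple $X(f')$. It satisfies condition~1) of a cyclic frame for $(f',b)$. It also satisfies condition~2) if the implication holds with a strict inequality on the right.

\begin{lemma}\label{square}
Let $f'$ and $f''$ be admissible. Suppose that $f'-f''$ does not take non-zero values of opposite signs at adjacent vertices. Then we have a conflation
\[
0\to X(\min(f',f''))\to X(f')\oplus X(f'')\to X(\max(f',f''))\to0.
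\]
\end{lemma}

\begin{proof}
On the open set $x_{i+2}\neq0$, only the $i$-th and $(i+1)$-th filtrations matter. There, the basis $(b_x)_{x\equiv i}$ decomposes all four bundles into line bundles. On the two ends of the edge $x$, we have $f'\leq f''$ or $f'\geq f''$. So the summand of the sequence belonging to $b_x$ is split exact.
\end{proof}

\subsection{Extremal edges}
For an edge $x$, put
\begin{align*}
u(x)&=f(x+1)-f(x),\\
\rho(x)&=u(x-1)+u(x)+u(x+1)=f(x+2)-f(x-1).
\end{align*}
We order the edges of each class lexicographically by the sequences
\[
\rho(x),\ \rho(x+1),\ \rho(x-1),\ \rho(x+2),\ \rho(x-2),\ \ldots
\]
This order is total. Indeed, if $\rho$ has the period $3k$, then $f(x+3k)-f(x)$ is constant on each class and has sum zero there. So it vanishes, and $k\equiv0\pmod r$ by primitivity. We obtain three \emph{minimal} and three \emph{maximal} edges, which are all distinct.

The sum of $\rho$ over a class is zero. If $\rho$ vanished on a class, one of the filtrations would have a single jump, and a basis splitting the other two would decompose $X$. Therefore
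\begin{equation}\label{signs}
\rho\leq-1\ \text{ on minimal edges},\qquad\rho\geq1\ \text{ on maximal edges}.
\end{equation}

\begin{definition}
A function $\chi:\Z/3r\to\{0,1\}$ is \emph{permitted} if $\varepsilon_\chi(x)=\chi(x)-\chi(x+1)$ takes the value $-1$ only on minimal edges and the value $1$ only on maximal edges. We put $X_\chi=X(f-\chi)$.
\end{definition}

Notice that $f-\chi$ is always admissible. The constant functions are permitted, and $X_0=X\cong X_1$ as $R$-modules.

\begin{proposition}\label{ext}
Let $\chi$ and $\chi'$ be permitted.
\begin{itemize}
\item[a)] If $\nu(\chi'-\chi)=1$, then $\E(X_{\chi'},X_\chi)=0$. In particular, $X_\chi$ is modifying.
\item[b)] If $\nu(\chi'-\chi)=2$ and $\nu(\chi')=1$, then $\dim\E(X_{\chi'},X_\chi)\leq1$.
\end{itemize}
\end{proposition}

\begin{proof}
The vectors $b_x$ need not form a cyclic frame of $X_\chi$. We therefore use the auxiliary triple $X_\chi^\sharp=X(3f-2\chi)$, of which they do form a cyclic frame. Since $3f-2\chi=3(f-\chi)+\chi$, the complex $C_m$ of the pair $(X_{\chi'},X_\chi)$ equals the complex $C_{3m-\delta}$ of the pair $(X^\sharp_{\chi'},X^\sharp_\chi)$. Hence
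\begin{equation}\label{scaling}
\E_m(X_{\chi'},X_\chi)=\E_{3m-\delta}(X^\sharp_{\chi'},X^\sharp_\chi),
\end{equation}
and $t$ on the left corresponds to $t^3$ on the right.

Fix $m\in M$ and put
\[
g_k(x)=f(x+3k)-f(x)-m_x,\qquad g_k^\sharp(x)=3g_k(x)-2\chi(x+3k)+2\chi'(x).
\]
As $X$ is modifying, Lemmas~\ref{boundary} and~\ref{count} give $\sum_k\nu(g_k)=r^2$. By the same lemmas, the kernel of $t$ on $\bigoplus_j\E_{3m+j\delta}(X^\sharp_{\chi'},X^\sharp_\chi)$ has dimension
\begin{equation}\label{excess}
\sum_{k\in\Z/r}\bigl(\nu(g_k^\sharp)-\nu(g_k)\bigr).
\end{equation}
For a given $k$, write
\[
d(x)=g_k(x+1)-g_k(x),\qquad\eta(x)=\varepsilon_\chi(x+3k)-\varepsilon_{\chi'}(x).
\]
The successive differences of $g_k^\sharp$ are $3d+2\eta$, and we have
\begin{equation}\label{threeterm}
d(x-1)+d(x)+d(x+1)=\rho(x+3k)-\rho(x).
\end{equation}

\emph{Case $k\neq0$.} We claim that $\nu(g_k^\sharp)\leq\nu(g_k)$. The function $d$ is not zero, since $\rho$ does not have the period $3k$. If $\eta(x)>0$, then $x+3k$ is maximal or $x$ is minimal, so that $x+3k$ is greater than $x$ in our order. Similarly, it is smaller if $\eta(x)<0$. We pass from the signs of $d$ to those of $3d+2\eta$ in two steps.

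First consider the edges with $d(x)=0$ and $\eta(x)\neq0$. We show that $\eta(x)$ has the sign of one of the non-zero entries of $d$ nearest to $x$. Let $j\geq1$ be their distance from $x$. Suppose that $j=1$. If $d(x-1)+d(x+1)=0$, both signs occur among the neighbours. Otherwise this sum decides the order, by \eqref{threeterm}, and it has the sign of one of them. Suppose that $j\geq2$. Then \eqref{threeterm} vanishes at all edges at distance less than $j-1$ from $x$, and equals $d(x\pm j)$ at $x\pm(j-1)$. So the order is again decided by a nearest non-zero entry. Now giving some of the zeros of a sequence the sign of a nearest non-zero entry does not create sign changes.

Next consider the edges with $d(x)\neq0$. The sign changes only if $d(x)=\mp1$ and $\eta(x)=\pm2$. Suppose that $d(x)=-1$ and $\eta(x)=2$, the other case being symmetric. Then $x+3k$ is maximal and $x$ is minimal. By \eqref{signs} and \eqref{threeterm}, we get $d(x-1)+d(x+1)\geq3$. So $d\geq2$ at a neighbour of $x$, and $3d+2\eta$ is still positive there. Replacing a sign by that of a neighbour does not increase the number of sign changes. This proves the claim.

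\emph{Case $k=0$.} No edge is both minimal and maximal, so that $|\eta|\leq1$ and the non-zero entries of $d$ keep their signs. If $m\notin\Z\delta$, then $d$ is non-zero and any three consecutive entries have sum zero. So each zero lies between entries of opposite signs, and $\nu(g_0^\sharp)=\nu(g_0)$. If $m\in\Z\delta$, then $\nu(g_0)=1$ and $\nu(g_0^\sharp)=\nu(\chi'-\chi)$.

Thus \eqref{excess} vanishes for $m\notin\Z\delta$ and is at most $\nu(\chi'-\chi)-1$ for $m\in\Z\delta$. Since $t$ acts nilpotently, a) follows from \eqref{scaling}. In case~b), the graded $\C[t]$-module $\bigoplus_j\E_{j\delta}(X^\sharp_{\chi'},X^\sharp_\chi)$ is cyclic. By \eqref{scaling}, so is $\E(X_{\chi'},X_\chi)$. Now multiplication by $t$ on $X_\chi$ factors through $X$, in view of the inclusions
\[
X(f-\chi-1)\subset X(f-1)\subset X(f-\chi).
\]
As $\E(X_{\chi'},X)=0$ by a), this cyclic module is annihilated by $t$.
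\end{proof}

\subsection{The defect}
For two filtrations $F$ and $F'$ of a space $W$, put
\[
(F,F')_W=\sum_{a,b}ab\,\dim\gr_F^a\gr_{F'}^bW.
\]
If the dimensions of the steps of $F$ and $F'$ are fixed, this number is a constant plus a finite sum of terms $\dim(F^a\cap F'^b)$. So it can only increase under specialization. We define the \emph{defect} of an arbitrary triple $Y=(W,F)$ by
\[
\Delta(Y)=\sum_{i\in\Z/3}\bigl((F_{i-1},F_{i+1})_{\gr_iW}-(F_{i-1},F_{i+1})_W\bigr).
\]
It is a non-negative integer, because the induced filtrations on $\gr_iW$ are the limits of the given ones under a one-parameter subgroup splitting $F_i$.

\begin{proposition}\label{decrease}
If $\chi$ is permitted and not constant, then $\Delta(X_\chi)<\Delta(X)$.
\end{proposition}

\begin{proof}
For a function $f'$ on the polygon, put
\[
D(f')=\sum_x\bigl(f'(x-1)f'(x+1)-f'(x)f'(x+1)\bigr).
\]
The cyclic frame shows that $\Delta(X)=D(f)$. We claim that $\Delta(X(f'))\leq D(f')$ for each admissible $f'$. The subtracted terms agree by condition~1). On the $i$-th graded space of $X(f')$, the two induced filtrations are split by the images of the $b_{x-1}$ and of the $b_x$ respectively, where $x\equiv i$. Multiply $b_{x-1}$ by $z^{f(x)}$ and let $z$ tend to $0$. The first filtration is fixed. By \eqref{transition}, the second tends to the filtration in which $b_{x-1}$ has degree $f'(x+1)$. The claim follows by specialization.

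A direct expansion gives $-2D(f)=\sum_xu(x)\rho(x)$. Replacing $f$ by $f-\chi$ replaces $u$ by $u+\varepsilon$, where $\varepsilon=\varepsilon_\chi$. Hence
\[
2D(f)-2D(f-\chi)=\sum_x\varepsilon(x)\bigl(2\rho(x)+\varepsilon(x-1)+\varepsilon(x)+\varepsilon(x+1)\bigr).
\]
By \eqref{signs}, each term with $\varepsilon(x)\neq0$ is at least $2-1+1-1=1$.
\end{proof}

\section{Descent}

\subsection{Reduction to pinched modules}
Keep the notation of section~\ref{modifications}. For distinct edges $x$ and $y$, let $(x,y]$ be the arc of vertices $x+1,\ldots,y$. Its characteristic function is permitted if $x$ is minimal and $y$ is maximal.

\begin{definition}\label{pinched}
The frame is \emph{pinched} if the following two conditions hold.
\begin{itemize}
\item[1)] The extremal edges occur in a cyclic order $l_1,l_2,l_3,l_1',l_2',l_3'$, where the $l_j$ are minimal and the $l_j'$ are maximal.
\item[2)] There are vertices $p\in(l_3,l_1']$ and $q\in(l_3',l_1]$ with $p\equiv q$ and $f(p)=f(q)+1$.
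\end{itemize}
\end{definition}

\begin{theorem}\label{reduction}
Suppose that some modifying $R$-module is not reachable. Among the unreachable modifying triples, choose $X$ of minimal rank and, for this rank, of minimal defect. Then $X$ is indecomposable of rank at least $2$, and each cyclic frame of $X$ with primitive $f$ is pinched.
\end{theorem}

\begin{proof}
Such a triple exists by Lemma~\ref{gradable}. It is indecomposable by Lemma~\ref{projection}. Its rank is at least $2$ because the triples of rank one are summands of $S$. By Propositions~\ref{ext} and~\ref{decrease}, the module $X_\chi$ is reachable for each non-constant permitted $\chi$. We suppose that the frame is not pinched and show that $X$ is reachable.

\emph{Case 1: condition 1) fails.} Then there are extremal edges $l_1,l_1',l_2,l_2'$ in this cyclic order, with $l_j$ minimal and $l_j'$ maximal. They cut the polygon into the non-empty arcs
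\[
A=(l_1,l_1'],\quad A'=(l_1',l_2],\quad B=(l_2,l_2'],\quad B'=(l_2',l_1].
\]
The five functions
\[
\one_A,\quad\one_B,\quad1-\one_{A'},\quad1-\one_{B'},\quad\chi=\one_A+\one_B
\]
are permitted and non-constant. The difference of any two of them has a single local minimum. By Proposition~\ref{ext}~a), the sum of the five corresponding modules is modifying, and it is reachable by Lemma~\ref{projection}. Lemma~\ref{square} gives conflations
\begin{gather*}
0\to X_\chi\to X_{\one_A}\oplus X_{\one_B}\to X\to0,\\
0\to X_1\to X_{1-\one_{A'}}\oplus X_{1-\one_{B'}}\to X_\chi\to0,
\end{gather*}
where $X_1\cong X$. By Proposition~\ref{ext}~b), we have $\dim\E(X,X_\chi)\leq1$. So $X$ is reachable by Lemma~\ref{exchange}.

\emph{Case 2: condition 1) holds and condition 2) fails.} The arcs $A=(l_3,l_1']$ and $B=(l_3',l_1]$ are disjoint and not adjacent. The modules
\[
Z=X(f-\one_A)=X_{\one_A}\quad\text{and}\quad Y=X(f+\one_B)\cong X_{1-\one_B}
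\]
are reachable, and $\dim\E(Y,Z)\leq1$ by Proposition~\ref{ext}~b). The failure of condition~2) says precisely that $f-\one_A+\one_B$ is admissible. So Lemma~\ref{square} gives a conflation
\[
0\to Z\to X\oplus X(f-\one_A+\one_B)\to Y\to0.
\]
If it splits, each indecomposable summand of $X$ is a summand of $Y$ or of $Z$, so that $X$ is reachable. If it does not split, its class spans $\E(Y,Z)$, and $X$ is reachable by Lemma~\ref{projection} with $U=U'=Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The proof of Theorem~\ref{reduction} uses only the minimality of $X$. By Lemma~\ref{projection} and Proposition~\ref{frame}, it therefore suffices to show that a pinched frame has rank $r\geq5$.

Let $p$ and $q$ be as in Definition~\ref{pinched}. Write $q=p+3s$ with $0<s<r$, and put
\[
y_j=\rho(p+3j+1)=f(p+3j+3)-f(p+3j),\qquad0\leq j<r.
\]
These are the values of $\rho$ on one class of edges, and
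\[
y_0+\cdots+y_{s-1}=-1,\qquad y_s+\cdots+y_{r-1}=1.
\]
The path from $p$ to $q$ contains all maximal edges and no minimal edge. So the largest value $y^+\geq1$ occurs in the first sum and the smallest value $y^-\leq-1$ occurs in the second. In particular, each sum has at least two terms, and $r\geq4$.

If $r=4$, the terms of the first sum are $y^+$ and $-1-y^+$, and those of the second are $y^-$ and $1-y^-$. From $y^-\leq-1-y^+$ we get $1-y^-\geq2+y^+$, which contradicts the maximality of $y^+$. \qed

\begin{example}
Let $G$ be the group of scalar matrices of order $3$. Let $V=\C^2$, and let the $F_i$ have jumps $0$ and $1$, given by three distinct lines. The module $X$ corresponds to the tangent bundle of $\mathbb P^2$, up to a twist. We have
\[
f=(1,0,1,0,1,0),\qquad\rho=(1,-1,1,-1,1,-1),\qquad\Delta(X)=3.
\]
The minimal and maximal edges alternate, so that we are in Case~1, and we may take single vertices for $A$ and $B$. Each of $X_{\one_A}$, $X_{\one_B}$ and $X_\chi$ has a filtration with only one jump and is thus a sum of modules of rank one. The first conflation is the Euler sequence, up to a split summand.
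\end{example}

\begin{remark}
For $r=5$, the two sums above no longer contradict each other, as the values $(2,-3)$ and $(2,2,-3)$ show. For a pinched frame, the function $f-\one_A+\one_B$ is not admissible, and our construction does not provide the conflation of Case~2. We do not know whether all modules with a pinched frame are reachable. By Theorem~\ref{reduction}, this is equivalent to the connectedness of all NCCRs of $R$ under mutation.
\end{remark}

\end{document}
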